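\documentclass[leqno,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\d{\,\mathrm{d}}
\newcommand{\mass}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Critical branching random walks on $\mathbb Z^2$: a short proof of the local survival and Yaglom theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Chen and Lin recently found the asymptotic probability that a critical branching random walk on $\Z^2$ occupies a given site at time $n$. They also proved three conditional limit theorems, one of which settles a conjecture of Lalley and Zheng. We give a short elementary proof of all four results, under the same assumption of finite offspring variance. A generating function of the process solves a discrete heat equation with quadratic absorption, and we show that the reciprocal of its total mass grows like a constant times $\log n$, uniformly in the size of the initial condition. Each theorem follows from this one estimate. The proof uses no spinal decomposition, strong approximation, coupling or Stein's method. Under a third moment, it also reduces the error in the local survival probability from $n^{-1}(\log n)^{-3/2+\varepsilon}$ to $n^{-1}(\log n)^{-2}\log\log n$.

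\medskip
\noindent\textit{Keywords: Branching random walk, Yaglom theorem, heat equation with absorption.}
\end{abstract}

\section{Introduction: background and main results}

\subsection{The model and its occupation statistics}

Start with one particle at a site $x\in\Z^2$. At each time step, every particle is replaced by a random number of children with law $\mu$, and every child is displaced from its parent by a jump with law
\[
\nu=\frac15\sum_{e\in\Z^2,\ \|e\|\le1}\delta_e ,
\]
where $\|\cdot\|$ is the Euclidean norm. All offspring numbers and jumps are independent. Our standing assumption is
\begin{equation}\label{hyp}
\sum_{j\ge0}j\mu(j)=1,\qquad \sigma^2:=\sum_{j\ge0}j(j-1)\mu(j)\in(0,\infty).
\end{equation}
The law of this critical branching random walk is denoted by $\P_x$, and $\P=\P_0$. Let $Z_n(B)$ count the particles in $B\subset\Z^2$ at time $n$, and abbreviate $Z_n=Z_n(\Z^2)$ and $Z_n(x)=Z_n(\{x\})$. The local survival probability is $u_n(B)=\P(Z_n(B)\ge1)$, and $u_n(x)=u_n(\{x\})$. We write $P_n=\nu^{*n}$, so that $\E[Z_n(x)]=P_n(x)$.

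The total population is described by the theorems of Kolmogorov and Yaglom, proved under \eqref{hyp} in \cite{KNS} (see also \cite[Section I.9]{AN}):
\begin{equation}\label{KY}
\P(Z_n\ge1)\sim\frac{2}{\sigma^2n},\qquad\text{and}\qquad
\frac{Z_n}{\sigma^2n/2}\xrightarrow[n\to\infty]{\mathrm{(d)}}\mathrm{Exp}(1)\ \text{ under }\P(\cdot\,|\,Z_n\ge1).
\end{equation}
Local quantities involve logarithmic corrections in the plane. Lalley and Zheng \cite{LZ} showed, with full details for binary branching, that $u_n(0)$ has order $1/(n\log n)$. They also considered the number $T_n$ of particles at the site of a particle drawn uniformly from generation $n$. They proved that $T_n/\log n$ is tight given survival, and conjectured that it converges in law. For continuous-time models in the plane, related limit theorems were obtained by Fleischman \cite{Fl} and Durrett \cite{Du} from moment computations, and by Lee \cite{Lee} from differential equations. For other dimensions, see Rapenne \cite{Ra} and Hou, Ren and Song \cite{HRS}.

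\subsection{Main results in dimension 2}

The four theorems below are due to Bai, Chen and Lin \cite[Theorems 1.1, 1.4, 1.5 and 1.6]{BCL}. Our contribution is the proof, together with the sharper estimate \eqref{main-strong}. Throughout,
\[
\alpha=\frac{5\sigma^2}{16\pi},
\]
and $X,Y$ are independent random variables on $(0,\infty)$ with densities $xe^{-x}$ and $e^{-y}$. Thus $X$ has law $\Gamma(2,1)$ and $Y$ has law $\mathrm{Exp}(1)$.

\begin{theorem}\label{thm:survival}
Assume \eqref{hyp}, and let $B\subset\Z^2$ be finite and nonempty. As $n\to\infty$,
\begin{equation}\label{main}
\sup_{x\in\Z^2}\Big|u_n(x+B)-\frac{P_n(x)}{\alpha\log n}\Big|=o\Big(\frac1{n\log n}\Big).
\end{equation}
If $\sum_{j\ge1}\mu(j)j^2\log j<\infty$, and in particular if $\mu$ has a finite third moment, then
\begin{equation}\label{main-strong}
\sup_{x\in\Z^2}\Big|u_n(x+B)-\frac{P_n(x)}{\alpha\log n}\Big|=O\Big(\frac{\log\log n}{n(\log n)^2}\Big).
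\end{equation}
\end{theorem}

For $B=\{0\}$, \eqref{main-strong} implies the bound $O(n^{-1}(\log n)^{-3/2+\varepsilon})$ obtained in \cite{BCL} under a third moment. The proof there uses a spinal decomposition along the leftmost particle that reaches $x$. It then needs concentration estimates for an additive functional of the spine, which are derived from the Koml\'os--Major--Tusn\'ady coupling and moment bounds for an Ornstein--Uhlenbeck process.

We follow instead the total mass $m_k=\sum_xu_k(x)$, which is the expected number of occupied sites. Conditioning on the first generation gives
\[
u_k\approx\nu*u_{k-1}-\frac{\sigma^2}{2}(\nu*u_{k-1})^2 .
\]
If $u_k$ is close to $m_kP_k$, summing over space gives
\begin{equation}\label{idea}
\frac1{m_k}-\frac1{m_{k-1}}\approx\frac{\sigma^2}2\sum_xP_k(x)^2\approx\frac{\alpha}{k},
\end{equation}
whence $1/m_n\approx\alpha\log n$. To justify this, we first show by crude bounds that the left side of \eqref{idea} has order $1/k$. Only a fraction $O(1/\log k)$ of the mass is then absorbed between times $k/2$ and $k$, and Duhamel's formula shows that $u_k$ is indeed close to $m_kP_k$.

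This argument is uniform in the size of the initial condition. It therefore applies to Laplace transforms as well, and yields the next result.

\begin{theorem}\label{thm:yaglom}
Assume \eqref{hyp}. Fix $x\in\Z^2$, $K>0$ and a finite nonempty set $B\subset\Z^2$, and let $z_n\in\Z^2$ satisfy $\|z_n\|\le K\sqrt n$. Then
\[
\frac{Z_n(z_n+B)}{\alpha|B|\log n}\xrightarrow[n\to\infty]{\mathrm{(d)}}Y
\qquad\text{under }\P_x(\cdot\,|\,Z_n(z_n+B)\ge1).
\]
The convergence also holds in the Wasserstein $1$-distance, uniformly in $\|z_n\|\le K\sqrt n$.
\end{theorem}

In \cite{BCL} this is proved by Stein's method and a coupling of two spines. The last two theorems involve the total population, which for us is one more variable in the generating function. The first of them contains the Lalley--Zheng conjecture.

\begin{theorem}\label{thm:typical}
If \eqref{hyp} holds, then
\[
\Big(\frac{T_n}{\alpha\log n},\frac{Z_n}{\sigma^2n/2}\Big)\xrightarrow[n\to\infty]{\mathrm{(d)}}(X,Y)
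\qquad\text{under }\P(\cdot\,|\,Z_n\ge1).
\]
\end{theorem}

\begin{theorem}\label{thm:total}
Assume \eqref{hyp}. Fix $x\in\Z^2$ and $K>0$, and let $z_n\in\Z^2$ satisfy $\|z_n\|\le K\sqrt n$. Then
\[
\Big(\frac{Z_n}{\sigma^2n/2},\frac{Z_n(z_n)}{\alpha\log n}\Big)\xrightarrow[n\to\infty]{\mathrm{(d)}}(X,Y)
\qquad\text{under }\P_x(\cdot\,|\,Z_n(z_n)\ge1).
\]
\end{theorem}

The method has several precedents. Summing the increments of a reciprocal, uniformly in the initial value, is the classical proof of \eqref{KY} in \cite{KNS,AN}, and ours is a spatial version of that proof. The recursion for the generating function is standard, and is used for upper bounds in \cite{LZ}. Its continuum analogue is $\partial_tu=\Delta u-u^2$ on $\R^2$, for which the Gaussian profile with a logarithmic correction goes back to Gmira and V\'eron \cite{GV}; see also \cite{He}. Such equations were applied to branching Brownian motion by Lee \cite{Lee}, who proved continuum counterparts of Theorems \ref{thm:survival} and \ref{thm:yaglom}, and, through sub- and supersolutions, by Bramson, Cox and Greven \cite{BCG}. Separating the mass from the profile in Duhamel's formula is a known technique for critical dissipative equations with small data; see Hayashi, Kaikina and Naumkin \cite{HKN}. A joint Laplace transform of local and global counts is used in dimension one in \cite{HRS}. In our argument, Steps 1 and 2 of Section \ref{sec:survival} make both comparison functions and a smallness assumption unnecessary.

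Apart from textbook facts, the only results we quote are the local limit theorem \eqref{LLT} and, for Theorems \ref{thm:typical} and \ref{thm:total}, the classical limits \eqref{KY}.

Section \ref{sec:prelim} contains the random walk estimates and the recursion. Section \ref{sec:survival} proves the key estimate and Theorem \ref{thm:survival}. The other three theorems are deduced in Sections \ref{sec:yaglom}--\ref{sec:total}.

\section{Preliminaries}\label{sec:prelim}

For $h\colon\Z^2\to\R$, let $\mass h=\sum_xh(x)$ and $\|h\|_\infty=\sup_x|h(x)|$. We write $a\lesssim b$ for $a\le Cb$, and $a=O(b)$ for $|a|\le Cb$. The constant $C$ may depend only on $\mu$ and on the set $B$ and the number $A$ fixed in Section \ref{sec:recursion}.

\subsection{Estimates for the 2-dimensional random walk}

The local limit theorem \cite[Theorem 2.1.1]{LL} states that, uniformly in $k\ge1$ and $x\in\Z^2$,
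\begin{equation}\label{LLT}
P_k(x)=\frac5{4\pi k}\,e^{-5\|x\|^2/(4k)}+O(k^{-2}).
\end{equation}
The Gaussian term has gradient $O(k^{-3/2})$, distinct sites are at distance at least $1$, and $\nu$ is symmetric. Hence
\begin{equation}\label{RW}
\|P_k\|_\infty\lesssim\frac1k,\qquad
|P_k(x)-P_k(y)|\lesssim\frac{\|x-y\|}{k^{3/2}},\qquad
\mass{P_k^2}=P_{2k}(0)=\frac5{8\pi k}+O(k^{-2}).
\end{equation}

\begin{lemma}\label{lem:RW}
If $h\ge0$ is summable, $k\ge1$ and $0\le j\le k/2$, then
\[
\big\|P_{k-j}*h-\mass hP_k\big\|_\infty\lesssim k^{-3/2}\sum_y\big(\|y\|+\sqrt j\,\big)h(y).
\]
\end{lemma}

\begin{proof}
Since $P_k=P_j*P_{k-j}$ and $\sum_z\|z\|P_j(z)\le\sqrt j$, \eqref{RW} gives
\[
|P_{k-j}(x-y)-P_k(x)|\le\sum_zP_j(z)\,|P_{k-j}(x-y)-P_{k-j}(x-z)|\lesssim\frac{\|y\|+\sqrt j}{k^{3/2}}.
\]
Multiply by $h(y)$ and sum over $y$.
\end{proof}

\subsection{Generating functions and the nonlinear recursion}\label{sec:recursion}

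Fix a finite nonempty set $B\subset\Z^2$ and a number $A\ge0$. Consider parameters
\begin{equation}\label{param}
n\ge3+2A(1+\sigma^2),\qquad 1-\frac An\le s\le1,\qquad 0\le t<1 .
\end{equation}
For $0\le k\le n$ define, with the convention $0^0=1$,
\begin{equation}\label{def-v}
b_k=\E\big[Z_ks^{Z_k}\big],\qquad
v_k(x)=\frac1{b_k}\,\E\Big[s^{Z_k}\big(1-t^{Z_k(x+B)}\big)\Big],\qquad
m_k=\mass{v_k},
\end{equation}
and put $w_k=\nu*v_{k-1}$ for $k\ge1$. Then $\mass{w_k}=m_{k-1}$, and
\[
v_0=(1-t)\mathbf 1_{-B},\qquad 0<m_0=(1-t)|B|\le|B|.
\]
Theorem \ref{thm:survival} needs only the case $s=1$, $t=0$, in which $b_k=1$ and $v_k(x)=u_k(x+B)$. Values $s<1$ serve only for Theorems \ref{thm:typical} and \ref{thm:total}.

The tail of the offspring law enters through
\[
\omega_k=\sum_{j\ge1}j^2\mu(j)\min(1,j/k),
\]
which tends to $0$ by dominated convergence.

\begin{lemma}\label{lem:rec}
For $1\le k\le n$, there is a function $a_k$ on $\Z^2$ such that
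\begin{equation}\label{rec}
v_k=w_k-a_kw_k^2,\qquad 1\lesssim a_k\lesssim1,\qquad w_k\lesssim v_k .
\end{equation}
Moreover,
\begin{gather}
\|w_k\|_\infty\lesssim\frac{m_j}{k-j}\qquad(0\le j<k),\label{smooth}\\
\Big\|a_k-\frac{\sigma^2}2\Big\|_\infty\lesssim\frac kn+\omega_k.\label{coef}
\end{gather}
\end{lemma}

\begin{proof}
Let $f(r)=\sum_j\mu(j)r^j$. By \eqref{hyp}, $f$ is $C^2$ on $[0,1]$, with $f'(1)=1$ and $f''(1)=\sigma^2$. Both derivatives are nondecreasing, and positive on $(0,1]$.

Put $g_k=\E[s^{Z_k}]$, so that $g_k=f(g_{k-1})$. Differentiating in $s$ gives $b_k=f'(g_{k-1})b_{k-1}$, with $b_0=s$. By Jensen's inequality $g_k\ge s\ge1-A/n\ge1/2$, and so $1\ge f'(g_k)\ge1-\sigma^2A/n\ge1/2$. It follows that $\frac12e^{-2\sigma^2A}\le b_k\le1$, and that
\begin{equation}\label{beta}
\beta_k:=\frac{b_{k-1}}{f'(g_{k-1})}\qquad\text{satisfies}\qquad 1\lesssim\beta_k\le2,\quad\beta_k=1+O(k/n).
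\end{equation}

By the branching property at time $1$, the function $F_k(x)=\E[s^{Z_k}t^{Z_k(x+B)}]=g_k-b_kv_k(x)$ satisfies $F_k=f(\nu*F_{k-1})$. Fix $x$, and write $g=g_{k-1}$ and $h=b_{k-1}w_k(x)$. Then $g-h=\nu*F_{k-1}(x)\ge0$, and Taylor's formula gives
\[
b_kv_k(x)=f(g)-f(g-h)=f'(g)h-h^2\int_0^1(1-r)f''(g-rh)\d r .
\]
Dividing by $b_k=f'(g)b_{k-1}$, we get the identity in \eqref{rec}, with
\[
a_k(x)=\beta_k\int_0^1(1-r)f''(g-rh)\d r .
\]
Since $(1-r)/2\le g-rh\le1$, the integral lies between a positive constant and $\sigma^2/2$. Also, $v_k(x)\ge\frac h{2b_k}f'(g-h/2)\ge\frac12f'(1/4)\,w_k(x)$. This proves \eqref{rec}.

As $v_i\le w_i$ for every $i\ge1$, we have $w_k\le P_{k-j}*v_j$, and \eqref{smooth} follows from \eqref{RW}. Taking $j=0$ shows that $h\lesssim1/k$, hence $1-(g-rh)\le A/n+h\lesssim1/k$. Finally,
\[
0\le\sigma^2-f''(1-y)\le\sum_{j\ge1}j^2\mu(j)\min(1,jy)\qquad(0\le y\le1).
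\]
So the integral equals $\sigma^2/2+O(\omega_k)$, and \eqref{coef} follows from \eqref{beta}.
\end{proof}

\section{Local survival probability: proof of Theorem \ref{thm:survival}}\label{sec:survival}

All four theorems rest on the following estimate.

\begin{proposition}\label{prop:key}
Let $r_n=\log\log n+\sum_{k=1}^n\omega_k/k$. Uniformly in $n,s,t$ satisfying \eqref{param} and in $x\in\Z^2$,
\begin{align}
v_n(x)&=m_n\Big(P_n(x)+O\Big(\frac1{n\log n}\Big)\Big),\label{profile}\\
\frac1{m_n}&=\frac1{(1-t)|B|}+\alpha\log n+O(r_n).\label{recip}
\end{align}
\end{proposition}

\begin{proof}
Let $1\le k\le n$. By \eqref{rec}, we have $m_k\le m_{k-1}\lesssim m_k$; in particular $0<m_k\le|B|$. Introduce the probability distribution $\rho_k=w_k/m_{k-1}$. Summing \eqref{rec} over $\Z^2$ gives $m_{k-1}-m_k=\mass{a_kw_k^2}$, that is,
\begin{equation}\label{Delta}
\Delta_k:=\frac1{m_k}-\frac1{m_{k-1}}=\frac{m_{k-1}}{m_k}\,\mass{a_k\rho_k^2}.
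\end{equation}
Thus $\Delta_k$ is comparable to $\mass{\rho_k^2}$.

\medskip
\textbf{Step 1.} \emph{The mass decreases slowly.}
By \eqref{smooth} with $j=0$, we have $m_{k-1}-m_k\lesssim\|w_k\|_\infty m_{k-1}\lesssim m_k/k$. Hence
\begin{equation}\label{ratio}
\frac{m_{k-1}}{m_k}=1+O(1/k).
\end{equation}
Multiplying these ratios gives $m_{\lfloor k/2\rfloor}\lesssim m_k$. So \eqref{smooth}, now with $j=\lfloor k/2\rfloor$, yields
\begin{equation}\label{sup}
\|w_k\|_\infty\lesssim\frac{m_k}k .
\end{equation}
Therefore $\Delta_k\lesssim\|\rho_k\|_\infty\lesssim1/k$. For $0\le j<k$, we deduce that
\begin{equation}\label{slow}
\frac{m_j}{m_k}=1+m_j\sum_{i=j+1}^k\Delta_i\lesssim1+\log\frac k{j+1}\lesssim\Big(\frac k{j+1}\Big)^{1/5}.
\end{equation}

\textbf{Step 2.} \emph{The mass tends to zero.}
Since $\nu$ is centered, $\sum_x\|x\|^2w_k(x)=\sum_x\|x\|^2v_{k-1}(x)+\frac45m_{k-1}$. Iterate this using $v_j\le w_j$ and $\sum_x\|x\|^2v_0(x)\lesssim m_0$. By \eqref{slow}, we obtain
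\begin{equation}\label{moment}
\sum_x\|x\|^2w_k(x)\lesssim\sum_{j=0}^{k-1}m_j\lesssim k\,m_k .
\end{equation}
By Chebyshev's inequality, $\rho_k$ gives mass at least $1/2$ to a disc containing $O(k)$ sites. The Cauchy--Schwarz inequality on this disc gives $\mass{\rho_k^2}\gtrsim1/k$. Hence $\Delta_k\gtrsim1/k$, and summing,
\begin{equation}\label{small}
m_k\lesssim\frac1{\log(k+1)} .
\end{equation}

\textbf{Step 3.} \emph{The profile $\rho_k$ is close to $P_k$.}
Put $q_j=a_jw_j^2$. Iterating \eqref{rec} gives Duhamel's formula $w_k=P_k*v_0-\sum_{j=1}^{k-1}P_{k-j}*q_j$. Summing over space gives $m_{k-1}=m_0-\sum_{j=1}^{k-1}\mass{q_j}$. Therefore
\begin{equation}\label{duhamel}
w_k-m_{k-1}P_k=\big(P_k*v_0-m_0P_k\big)-\sum_{j=1}^{k-1}\big(P_{k-j}*q_j-\mass{q_j}P_k\big).
\end{equation}
We bound each term in the supremum norm, noting that $0\le q_j\lesssim(m_j/j)\,w_j$ by \eqref{sup}.
\begin{itemize}
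\item The first term is $O(m_0k^{-3/2})=O(m_kk^{-13/10})$, by Lemma \ref{lem:RW} and \eqref{slow}.
\item Let $j\le k/2$. By \eqref{moment} and Cauchy--Schwarz, $\sum_y(\|y\|+\sqrt j\,)w_j(y)\lesssim\sqrt j\,m_j$. By Lemma \ref{lem:RW} and \eqref{slow}, the sum of these terms is at most a constant times
\[
k^{-3/2}\sum_{1\le j\le k/2}\frac{m_j^2}{\sqrt j}\lesssim m_k^2\,k^{-11/10}\sum_{j=1}^kj^{-9/10}\lesssim\frac{m_k^2}k .
\]
\item For $j>k/2$, the $j$-th term is at most $\|q_j\|_\infty+\mass{q_j}\|P_k\|_\infty\lesssim m_k^2/k^2$, by \eqref{sup} and \eqref{slow}. These terms also add up to $O(m_k^2/k)$.
\end{itemize}
Dividing \eqref{duhamel} by $m_{k-1}$ and using \eqref{small}, we find
\begin{equation}\label{close}
\|\rho_k-P_k\|_\infty\lesssim k^{-13/10}+\frac{m_k}k\lesssim\frac1{k\log(k+1)} .
\end{equation}
By \eqref{rec}, \eqref{ratio} and \eqref{sup}, we have $v_n=(1+O(1/n))\,m_n\rho_n$. So \eqref{close} proves \eqref{profile}.

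\medskip
\textbf{Step 4.} \emph{The increments $\Delta_k$.}
Since $\mass{\rho_k}=\mass{P_k}=1$, we have $|\mass{\rho_k^2}-\mass{P_k^2}|\le2\|\rho_k-P_k\|_\infty$. Insert \eqref{ratio}, \eqref{coef}, \eqref{close} and \eqref{RW} into \eqref{Delta}:
\begin{align*}
\Delta_k&=\Big(1+O\Big(\frac1k\Big)\Big)\Big(\frac{\sigma^2}2+O\Big(\frac kn+\omega_k\Big)\Big)\Big(\frac5{8\pi k}+O\Big(\frac1{k\log(k+1)}\Big)\Big)\\
&=\frac\alpha k+O\Big(\frac1{k\log(k+1)}+\frac{\omega_k}k+\frac1n\Big).
\end{align*}
Summing over $1\le k\le n$ gives \eqref{recip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:survival}]
Take $A=0$, $s=1$ and $t=0$, so that $v_n(x)=u_n(x+B)$. By \eqref{recip} and \eqref{small},
\[
m_n-\frac1{\alpha\log n}=\frac{m_n}{\alpha\log n}\Big(\alpha\log n-\frac1{m_n}\Big)=O\Big(\frac{r_n}{(\log n)^2}\Big).
\]
Then \eqref{profile} gives, uniformly in $x$,
\[
u_n(x+B)=\frac{P_n(x)}{\alpha\log n}+O\Big(\frac{r_n}{n(\log n)^2}\Big).
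\]
Since $\omega_k\to0$, we have $r_n=o(\log n)$, which proves \eqref{main}. Furthermore,
\[
\sum_{k\ge1}\frac{\omega_k}k=\sum_{j\ge1}j^2\mu(j)\sum_{k\ge1}\frac{\min(1,j/k)}k\le\sum_{j\ge1}j^2\mu(j)(2+\log j).
\]
When the last sum is finite, $r_n=O(\log\log n)$, which proves \eqref{main-strong}.
\end{proof}

\section{Yaglom theorem: proof of Theorem \ref{thm:yaglom}}\label{sec:yaglom}

From now on we display the parameters in \eqref{def-v}, writing $b_n^s$, $v_n^{s,t}$ and $m_n^{s,t}$. For $\lambda>0$, let
\[
t_n=\exp\Big(-\frac\lambda{\alpha|B|\log n}\Big),\qquad\text{so that}\qquad\frac1{(1-t_n)|B|}\sim\frac{\alpha\log n}\lambda .
\]
Let $(s_n)$ be any sequence with $1-A/n\le s_n\le1$. Since $r_n=o(\log n)$, \eqref{recip} gives
\begin{equation}\label{lim-m}
(\alpha\log n)\,m_n^{s_n,0}\longrightarrow1,\qquad(\alpha\log n)\,m_n^{s_n,t_n}\longrightarrow\frac\lambda{1+\lambda}.
\end{equation}
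If $\|z_n\|\le K\sqrt n$, then $\liminf_nnP_n(z_n)>0$ by \eqref{LLT}. The error terms in \eqref{profile} and \eqref{main} are thus negligible at $z_n$, and
\begin{equation}\label{lim-v}
\frac{v_n^{s_n,0}(z_n)}{u_n(z_n+B)}\longrightarrow1,\qquad
\frac{v_n^{s_n,t_n}(z_n)}{u_n(z_n+B)}\longrightarrow\frac\lambda{1+\lambda}.
\end{equation}

To prove Theorem \ref{thm:yaglom}, we may assume $x=0$, after replacing $z_n$ by $z_n-x$ and enlarging $K$. Let $W_n=Z_n(z_n+B)/(\alpha|B|\log n)$. For $s_n=1$, the second limit in \eqref{lim-v} reads
\[
\E\big[1-e^{-\lambda W_n}\,\big|\,W_n>0\big]\longrightarrow1-\frac1{1+\lambda}\qquad(\lambda>0).
\]
This proves the convergence in law.

For the Wasserstein distance, put $G_n(y)=\P(W_n>y\,|\,W_n>0)$. We have just shown that $G_n(y)\to e^{-y}$ for $y>0$. By \eqref{RW} and \eqref{main},
\[
\int_0^\infty G_n(y)\d y=\frac{\sum_{z\in B}P_n(z_n+z)}{\alpha|B|(\log n)\,u_n(z_n+B)}\longrightarrow1 .
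\]
Scheff\'e's lemma gives $\int_0^\infty|G_n(y)-e^{-y}|\d y\to0$, and this integral is the Wasserstein $1$-distance between the two laws. The convergence is uniform because the sequence $(z_n)$ was arbitrary. \qed

\section{Lalley--Zheng conjecture: proof of Theorem \ref{thm:typical}}\label{sec:typical}

Take $B=\{0\}$. Let $\E_n^+$ denote expectation given $Z_n\ge1$, and put
\[
X_n=\frac{T_n}{\alpha\log n},\qquad Y_n=\frac{Z_n}{\sigma^2n/2},\qquad c_n=\frac{\sigma^2n}2\,\P(Z_n\ge1).
\]
For $\xi>0$, take $A=2\xi/\sigma^2$ and $s_n=e^{-A/n}$, so that $s_n^{Z_n}=e^{-\xi Y_n}$. By \eqref{KY}, we have $c_n\to1$ and
\begin{equation}\label{lim-b}
b_n^{s_n}=c_n\,\E_n^+\big[Y_ne^{-\xi Y_n}\big]\longrightarrow\frac1{(1+\xi)^2}.
\end{equation}
Together with \eqref{lim-m}, this shows that for every $\lambda>0$,
\begin{align*}
\Phi_n(\lambda)&:=\alpha\log n\sum_x\E\Big[e^{-\xi Y_n}\big(1-e^{-\lambda Z_n(x)/(\alpha\log n)}\big)\Big]\\
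&\phantom{:}=(\alpha\log n)\,b_n^{s_n}m_n^{s_n,t_n}\longrightarrow\frac{\lambda}{(1+\lambda)(1+\xi)^2}.
\end{align*}
The functions $\Phi_n$ are concave and differentiable, and their limit is differentiable. Hence their derivatives converge to the derivative of the limit. Given generation $n$, the uniformly chosen particle is at $x$ with probability $Z_n(x)/Z_n$, so
\[
\Phi_n'(\lambda)=\sum_x\E\Big[e^{-\xi Y_n}Z_n(x)\,e^{-\lambda Z_n(x)/(\alpha\log n)}\Big]=c_n\,\E_n^+\big[Y_ne^{-\lambda X_n-\xi Y_n}\big].
\]
Therefore
\[
\E_n^+\big[Y_ne^{-\lambda X_n-\xi Y_n}\big]\longrightarrow\frac1{(1+\lambda)^2(1+\xi)^2}\qquad(\lambda,\xi>0).
\]
To remove the factor $Y_n$, integrate over $\xi\in[\eta,M]$, where $0<\eta<M$. The left side is at most $1/\eta$ there, so bounded convergence gives
\[
\E_n^+\big[e^{-\lambda X_n}\big(e^{-\eta Y_n}-e^{-MY_n}\big)\big]\longrightarrow\frac1{(1+\lambda)^2}\Big(\frac1{1+\eta}-\frac1{1+M}\Big).
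\]
By \eqref{KY}, $0\le\E_n^+[e^{-\lambda X_n-MY_n}]\le\E_n^+[e^{-MY_n}]\to1/(1+M)$. Letting $M\to\infty$, we conclude that
\[
\E_n^+\big[e^{-\lambda X_n-\eta Y_n}\big]\longrightarrow\frac1{(1+\lambda)^2(1+\eta)}\qquad(\lambda,\eta>0).
\]
The limit is the Laplace transform of $(X,Y)$. \qed

\section{Proof of Theorem \ref{thm:total}}\label{sec:total}

Again we may assume $x=0$. Keep $B=\{0\}$, $s_n$, $t_n$ and $Y_n$ as in Section \ref{sec:typical}. For an integer $N\ge0$, we have $t^N\mathbf 1_{\{N\ge1\}}=(1-0^N)-(1-t^N)$. Hence, by \eqref{lim-v} and \eqref{lim-b},
\begin{align*}
\E\Big[e^{-\xi Y_n-\lambda Z_n(z_n)/(\alpha\log n)}\,\Big|\,Z_n(z_n)\ge1\Big]
&=b_n^{s_n}\,\frac{v_n^{s_n,0}(z_n)-v_n^{s_n,t_n}(z_n)}{u_n(z_n)}\\
&\longrightarrow\frac1{(1+\xi)^2(1+\lambda)}
\end{align*}
for all $\xi,\lambda>0$. This is the Laplace transform of $(X,Y)$ at $(\xi,\lambda)$. \qed

\begin{remark}
Neither symmetry nor bounded jumps are essential. Let $\nu$ be any centered law on $\Z^2$ with finite covariance matrix $\Sigma$, whose characteristic function satisfies $|\hat\nu(\theta)|<1$ on $[-\pi,\pi]^2\setminus\{0\}$. Then $|\hat\nu(\theta)|\le e^{-c\|\theta\|^2}$ on this square for some $c>0$. Fourier inversion gives the first two bounds in \eqref{RW}, and Plancherel's identity gives $k\mass{P_k^2}\to1/(4\pi\sqrt{\det\Sigma})$. The local limit theorem still gives $\liminf_n nP_n(z_n)>0$. Apart from constants, the only change in the proof is an extra error $o(1/k)$ in Step 4. So \eqref{main} and Theorems \ref{thm:yaglom}--\ref{thm:total} hold for such $\nu$, with $\alpha=\sigma^2/(8\pi\sqrt{\det\Sigma})$. An extension of this kind was anticipated in \cite[Section 1.2]{BCL}.
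\end{remark}

\end{document}
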